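\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}[theorem]

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Mumford's theorem and the inner distance]
{The metric version of Mumford's theorem fails for the inner distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

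\begin{abstract}
A complex analytic set is smooth if it is a topological manifold and is metrically conical for the outer distance. We determine when the same criterion holds for normal complex analytic sets with the inner distance: it holds exactly in dimensions one and two. In each dimension $d\geq 3$ we construct a singular normal algebraic variety which is a topological manifold and is inner metrically conical at all of its points. It is even topologically Euclidean at all small scales, with uniform constants. The examples come from a normal surface singularity of multiplicity $66198$ which is inner metrically conical and whose link is an integral homology sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The topology of a normal complex surface detects its singular points. This was discovered by Mumford \cite{Mumford} in 1961.

\begin{theorem}[Mumford]\label{thm:mumford}
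A normal complex surface germ with simply connected link is smooth. In particular, a normal complex surface which is a topological manifold has no singular points.
\end{theorem}

Brieskorn \cite{Brieskorn} showed that the second statement is false from dimension three on. It remains true in every dimension for cones: by a theorem of Prill \cite{Prill}, {\it a complex algebraic cone which is a topological manifold is a linear subspace}.

Lipschitz geometry allows one to pass from cones to arbitrary germs. Sampaio \cite{Sampaio} proved that subanalytic germs which are bi-Lipschitz homeomorphic for the outer (Euclidean) distance have bi-Lipschitz homeomorphic tangent cones, and he deduced the following result (see also \cite{BFLS}).

\begin{theorem}[Lipschitz Regularity Theorem]\label{thm:lrt}
A complex analytic germ which is outer bi-Lipschitz homeomorphic to the germ of a Euclidean space is smooth.
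\end{theorem}

These results give a metric version of Mumford's theorem in all dimensions. Call a germ {\bf outer conical} if it is outer bi-Lipschitz homeomorphic to the germ of a real cone at its vertex (see Definition \ref{def:conical}).

\begin{theorem}\label{thm:outer}
If a complex analytic set $X$ is a topological manifold and is outer conical at $p$, then it is smooth at $p$.
\end{theorem}

Indeed, by \cite{Sampaio} the germ $(X,p)$ is bi-Lipschitz homeomorphic to its own tangent cone. This cone is linear by Prill's theorem, and Theorem \ref{thm:lrt} applies. Smoothness criteria of this kind were developed by Fernandes and Sampaio in \cite{FS}. Homology can replace topology in them: Fern\'andez de Bobadilla, Heinze, Pe Pereira and Sampaio \cite{FHPS} proved that {\it a complex analytic germ with the outer moderately discontinuous homology of a smooth germ is smooth}.

All of these statements concern the outer distance. An analytic set also carries the {\bf inner distance}, given by the lengths of paths, and we say that a germ is {\bf inner conical} if it is bi-Lipschitz homeomorphic to a real cone for the inner distances. Every irreducible curve germ is inner bi-Lipschitz homeomorphic to a disc. So an inner criterion for smoothness has to assume normality, as Mumford's theorem does. This leads to the following problem, which to our knowledge has not been answered.

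\begin{problem}\label{problem:main}
Let $X$ be a normal complex analytic set which is a topological manifold and is inner conical at each of its points. Is $X$ smooth?
\end{problem}

For surfaces the answer is positive by Theorem \ref{thm:mumford}. There the meaningful question is whether the metric hypothesis allows one to replace the fundamental group by homology.

\begin{problem}\label{problem:surface}
Let $(S,0)$ be an inner conical normal surface germ whose link is an integral homology sphere. Is $(S,0)$ smooth?
\end{problem}

We settle both problems. The answer to the second one is negative.

\begin{customthm}{\ref*{thm:surface}}
There is a normal complex algebraic surface germ $(S,0)$ such that:
\begin{itemize}
 \item[(1)] its link is the Seifert integral homology sphere $\Sigma(2,3,11,17,59)$;
 \item[(2)] it is inner conical;
 \item[(3)] its multiplicity is $66198$.
\end{itemize}
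\end{customthm}

Together with the double suspension theorem, this decides Problem \ref{problem:main} in every dimension.

\begin{customthm}{\ref*{thm:higher}}
Problem \ref{problem:main} has a positive answer in dimension $d$ if and only if $d\leq 2$. More precisely, for each $d\geq3$ there is a singular normal affine variety $X$ of dimension $d$ such that:
\begin{itemize}
 \item[(1)] $X$ is a topological manifold;
 \item[(2)] $X$ is inner conical at each of its points;
 \item[(3)] each $p\in X$ has a neighbourhood $W$ and constants $\lambda,r_0>0$ such that, for all $y\in W$ and $0<r<r_0$, some open set $U$ homeomorphic to $\R^{2d}$ satisfies $B_{inn}(y,r)\subset U\subset B_{inn}(y,\lambda r)$.
\end{itemize}
\end{customthm}

We do not decide the stronger question of whether a normal germ which is inner bi-Lipschitz homeomorphic to a Euclidean ball must be smooth. Our examples do not have that property (see Proposition \ref{prop:holder}). Item (3) shows, however, that the topology of inner balls, at all centres and all scales, does not suffice to prove such a statement.

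The weighted homogeneous singularity with link $\Sigma(2,3,11,17,59)$ is not an example for Theorem \ref{thm:surface}. Its two lowest weights are different, so it is not inner conical, by a theorem of Birbrair, Fernandes and Neumann \cite{BFN}. The obstruction comes from its functions of low weight. We change the analytic structure, keeping the topology, in such a way that all the non-constant functions of weight less than $66198$ disappear while a pencil of functions of weight $66198$ survives. The choice of the five integers is what makes both things possible at once. Conicalness then follows from the thick-thin decomposition of Birbrair, Neumann and Pichon \cite{BNP}.

The idea of lowering cohomology by a generic deformation of a resolution is due to Laufer \cite{Laufer}. Nagy and N\'emethi \cite{NN1,NN2} computed the cohomological invariants, the maximal ideal cycle and the multiplicity of generic analytic structures on rational homology sphere links; see also \cite{NN3} for their work on inner rates. Our Claim \ref{claim:formula} is a formula of their type for a star-shaped graph. We prove it directly, for an explicit family of gluings.

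\section{Preliminaries}

\noindent{\bf Notation:}
\begin{itemize}
 \item $d_{inn}(y,y')$ is the infimum of the lengths of the paths joining $y$ to $y'$ in a given set, and $B_{inn}(y,r)$ is the open ball for this distance;
 \item $\fm$ is the maximal ideal of the local ring $\cO_{S,0}$ of a germ $(S,0)$;
 \item $\lfloor s\rfloor$ is the integer part of $s\in\R$.
\end{itemize}

\subsection{Conical germs}

\begin{definition}\label{def:conical}
A {\bf real cone} is a closed semialgebraic set $K\subset\R^m$ such that $sK=K$ for all $s>0$. A complex analytic set $X$ is {\bf inner} (resp. {\bf outer}) {\bf conical at $p$} if there are a real cone $K$ and a homeomorphism of germs $(X,p)\to(K,0)$ which is bi-Lipschitz for the inner (resp. outer) distances.
\end{definition}

Both notions depend only on the analytic isomorphism class of $(X,p)$.

Let $(S,0)$ be a normal surface singularity, and let $\widetilde S\to S$ be a good resolution on which the ideal $\fm\cO_{\widetilde S}$ is invertible. An exceptional curve is an {\bf $\mathcal L$-curve} if it meets the strict transform of a generic hyperplane section, that is, if $\fm\cO_{\widetilde S}$ has positive degree on it. Birbrair, Neumann and Pichon use the minimal such resolution in which the $\mathcal L$-curves are disjoint. The thin part of $(S,0)$ corresponds to what is left of the dual graph after removing the $\mathcal L$-curves and the bamboos (chains of rational curves ending in a leaf) attached to them. They prove that $(S,0)$ is inner conical if and only if its thin part is empty. We need the following case.

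\begin{theorem}[\cite{BNP}, Sections 1 and 2]\label{thm:bnp}
Assume that the dual graph of the minimal good resolution $\widetilde S$ of $(S,0)$ consists of a central curve with bamboos attached, that $\fm\cO_{\widetilde S}$ is invertible, and that the central curve is the only $\mathcal L$-curve. Then $(S,0)$ is inner bi-Lipschitz homeomorphic to the germ of the real cone over its link.
\end{theorem}

\subsection{Contraction of curves}\label{subsec:grauert}

We use the following classical facts.
\begin{itemize}
 \item A compact connected curve in a smooth surface with negative definite intersection matrix can be contracted to a normal point \cite{Grauert62}. For a good resolution, the link of that point is determined by the weighted dual graph \cite{Mumford}.
 \item Let $M\to (S,0)$ be a proper modification with $M$ and $S$ normal, and let $\cI\subset\cO_M$ be a coherent ideal whose zero set is the fibre over $0$. Then the completion of $\cO_{S,0}$ is $\varprojlim H^0(\cO_M/\cI^k)$ \cite{Grauert60}. Hence an element of this limit agrees with an element of $\cO_{S,0}$ modulo any prescribed power of $\cI$.
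 \item If $\fm\cO_{\widetilde S}=\cO_{\widetilde S}(-Z)$ on a resolution $\widetilde S$, then the multiplicity of $(S,0)$ is $-Z^2$.
 \item An isolated complex analytic singularity is isomorphic to the germ of an algebraic variety \cite{Artin}.
\end{itemize}

\subsection{Double suspension}

\begin{theorem}[Cannon \cite{Cannon}, Edwards \cite{Edwards}]\label{thm:double}
The double suspension of an integral homology $3$-sphere $\Sigma$ is homeomorphic to $\mathbb S^5$.
\end{theorem}

If $K$ is the open cone over $\Sigma$, then $K\times\R$ is homeomorphic to an open subset of the double suspension. So $K\times\R^k$ is a topological manifold for every $k\geq1$.

\section{Main result}

\begin{theorem}\label{thm:surface}
There is a normal complex algebraic surface germ $(S,0)$ such that:
\begin{itemize}
 \item[(1)] its link is the Seifert integral homology sphere $\Sigma(2,3,11,17,59)$;
 \item[(2)] it is inner conical;
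 \item[(3)] its multiplicity is $66198$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $(a_1,\dots,a_5)=(2,3,11,17,59)$ and $a=a_1\cdots a_5=66198$. These numbers satisfy
\begin{equation}\label{eq:sum}
\sum_{i=1}^5\frac{a}{a_i}=33099+22066+6018+3894+1122=a+1 .
\end{equation}
For $l\in\Z$, let $r_i(l)\in\{0,\dots,a_i-1\}$ be the residue of $l$ modulo $a_i$. Define
$$
\delta_j=1-j+\sum_{i=1}^5\Big\lfloor\frac{j}{a_i}\Big\rfloor,
\qquad
T(l)=\frac{l^2}{2a}+\sum_{i=1}^5\frac{r_i(l)\,(a_i-r_i(l))}{2a_i}.
$$

\begin{claim}\label{claim:arith}
The following statements hold:
\begin{itemize}
 \item[(a)] $T(l+1)-T(l)=\delta_{a+l}$ for all $l\in\Z$;
 \item[(b)] $T(0)=0$, $T(1)=2$ and $T(l)\geq0$ for all $l\in\Z$;
 \item[(c)] $T(l)\geq2$ for all $l\geq1$;
 \item[(d)] $\delta_j\geq0$ for all $j\geq4a$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:arith}]
By \eqref{eq:sum},
$$
\delta_j=1+\frac ja-\sum_{i=1}^5\frac{r_i(j)}{a_i},
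$$
which gives (d). Write $r_i=r_i(l)$. When $l$ is replaced by $l+1$, the product $r_i(a_i-r_i)$ increases by $a_i-2r_i-1$, and this is also true when $r_i=a_i-1$. Using \eqref{eq:sum} again,
$$
T(l+1)-T(l)=\frac{2l+1}{2a}+\sum_{i=1}^5\frac{a_i-2r_i-1}{2a_i}
=2+\frac la-\sum_{i=1}^5\frac{r_i}{a_i}=\delta_{a+l}.
$$
This proves (a), and (b) follows. In particular, $T$ takes integer values.

To prove (c), suppose that $l\geq1$ and $T(l)\leq1$. Then $l^2\leq2a$, so $l\leq363$. If $a_i$ does not divide $l$, the $i$-th term of the sum defining $T(l)$ is at least $(a_i-1)/(2a_i)$. This bound is at least $1/4$ for every $i$, and at least $5/11$ for $a_i\in\{11,17,59\}$. Hence one of the primes $11,17,59$ divides $l$.

If two of them divide $l$, then $l=187$. If exactly one does, the other two contribute at least $10/11$ to $T(l)$. Then $6$ divides $l$ and $l^2\leq 2a/11=12036$, so that $l=66$ or $l=102$. The residues of $187$, $66$ and $102$ modulo $59$ are $10$, $7$ and $43$. In each case $r_5(59-r_5)/118>1$, a contradiction.
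\end{proof}

We now describe the weighted homogeneous model. Fix distinct complex numbers $x_1,\dots,x_5$ of modulus less than $1/2$, and let
$$
Y=\{(u,v,z_1,\dots,z_5)\in\C^7;\ z_i^{a_i}=v-x_iu \mbox{ for } i=1,\dots,5\}.
$$
This is a Brieskorn complete intersection surface with an isolated singularity. Since the $a_i$ are pairwise coprime, its link $\Sigma=\Sigma(a_1,\dots,a_5)$ is an integral homology sphere (see \cite{NR}). The group $\C^*$ acts on $Y$ with weight $a$ on $u$ and $v$, and with weight $a/a_i$ on $z_i$. Put $Y^*=Y\setminus\{0\}$. The $a$-th roots of unity act transitively on the fibres of the projection $(u,v)\colon Y\to\C^2$, so the function $x=v/u$ identifies $Y^*/\C^*$ with $\PP^1$.

Let $M=(Y^*\times\C)/\C^*$ be the weighted blow-up of $Y$, where $\C^*$ acts on $\C$ with weight $-1$. It projects onto $\PP^1$, and its exceptional curve $E\cong\PP^1$ is the zero section. The surface $M$ is normal, and its singular points are five cyclic quotient singularities at $x_1,\dots,x_5\in E$. Resolving them minimally, we obtain the minimal good resolution of $Y$. Its dual graph consists of the central curve $E$ with five bamboos attached (see \cite{OW,Pinkham}).

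By \eqref{eq:sum}, the rational function
$$
t=\frac{z_1z_2z_3z_4z_5}{u}
$$
has weight $1$. On $Y^*$ it has a simple zero along $\{z_i=0\}$, where $x-x_i$ vanishes to order $a_i$. It has a simple pole along $\{u=0\}$, where $1/x$ has a simple zero. Therefore a function $f(x)t^j$, with $j\geq0$, is holomorphic on the part of $M$ over an open subset of $\PP^1$ if and only if, on that subset,
\begin{equation}\label{eq:div}
\operatorname{div}(f)+\sum_{i=1}^5\Big\lfloor\frac j{a_i}\Big\rfloor[x_i]-j[\infty]\geq0 .
\end{equation}
Such functions $f$ are the sections of a line bundle of degree $\delta_j-1$ on $\PP^1$.

Consider the discs $D_0=\{|x|<2\}$ and $D_1=\{|x|>1/2\}\cup\{\infty\}$, and the annulus $A=D_0\cap D_1$. Let $\cA$ be the ring of holomorphic functions on $A$. For $\nu=0,1$, let $\cA_j^\nu\subset\cA$ be the space of restrictions of the meromorphic functions on $D_\nu$ which satisfy \eqref{eq:div}. The map
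\begin{equation}\label{eq:cech}
\cA_j^0\oplus\cA_j^1\to\cA,\qquad (f,g)\mapsto f-g,
\end{equation}
is the \v Cech differential of that line bundle. So its kernel $N_j$ and its cokernel $Q_j$ satisfy
$$
\dim N_j=\max(\delta_j,0),\qquad \dim Q_j=\max(-\delta_j,0).
$$

Over $A$, the functions $(x,t)$ identify $M$ with $A\times\C$. Let $\cP=t\cA[t]$, and for $c\in\cP$ put
$$
\Phi_c(x,t)=(x,\,t\,e^{c(x,t)}).
$$
This is an automorphism of the germ of $A\times\C$ along $A\times\{0\}$. We glue the germ of $M$ along $D_0\subset E$ to the germ of $M$ along $D_1\subset E$ by means of $\Phi_c$. The result is the germ of a normal surface $M_c$ along a compact curve, which we still call $E$.

The gluing takes place away from the singular points of $M$, and $\Phi_c$ induces the identity on $A$ and on its normal bundle. Hence the minimal resolution $\widetilde M_c$ of $M_c$ has the same weighted dual graph as that of $M$. By Subsection \ref{subsec:grauert}, $E$ can be contracted to a normal surface germ $(S_c,0)$, which is algebraic and has link $\Sigma$. Moreover, $\widetilde M_c$ is the minimal good resolution of $(S_c,0)$. It remains to choose $c$.

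Let $\cI_j\subset\cO_{M_c}$ be the ideal of the functions which vanish to order at least $j$ at the general points of $E$. For $1\leq p\leq q$, define
$$
C^0_{p,q}=\bigoplus_{p\leq j<q}(\cA_j^0\oplus\cA_j^1)\,t^j,\qquad
C^1_{p,q}=t^p\cA[[t]]/t^q\cA[[t]],
$$
and
$$
\partial^{p,q}_c\colon C^0_{p,q}\to C^1_{p,q},\qquad \partial^{p,q}_c(f,g)=f-g\circ\Phi_c .
$$
By construction,
\begin{equation}\label{eq:kernel}
\ker\partial_c^{p,q}=H^0(E,\cI_p/\cI_q).
\end{equation}
The operator $\partial_0^{p,q}$ is the direct sum of the maps \eqref{eq:cech}, and $\partial_c^{p,q}-\partial_0^{p,q}$ strictly increases the order in $t$. Hence the snake lemma gives an exact sequence
\begin{equation}\label{eq:snake}
\begin{split}
0\to N_q\to\ker\partial_c^{p,q+1}&\to\ker\partial_c^{p,q}\to Q_q\\
&\to\operatorname{coker}\partial_c^{p,q+1}\to\operatorname{coker}\partial_c^{p,q}\to0 .
\end{split}
\end{equation}
Let $h_c(p,q)$ and $k_c(p,q)$ be the dimensions of the kernel and of the cokernel of $\partial_c^{p,q}$. By \eqref{eq:snake} and Claim \ref{claim:arith}(a), they are finite and
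\begin{equation}\label{eq:index}
h_c(p,q)-k_c(p,q)=\sum_{p\leq j<q}\delta_j=T(q-a)-T(p-a).
\end{equation}
We say that $c$ is {\bf $(p,q)$-generic} if $h_c(p,q)\leq h_{c'}(p,q)$ for all $c'\in\cP$.

\begin{claim}\label{claim:generic}
Given finitely many pairs $(p,q)$, some $c\in\cP$ is generic for all of them. Moreover, if $c$ is $(p,q)$-generic and $(f,g)\in\ker\partial_c^{p,q}$, then
$$
b\cdot\Big(t\frac{\partial g}{\partial t}\Big)\circ\Phi_c\ \in\ \operatorname{im}\partial_c^{p,q}\qquad\mbox{for all }b\in\cP .
$$
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:generic}]
Fix $(p,q)$ and omit it from the notation. Choose decompositions $C^0=N\oplus C'$ and $C^1=Q\oplus\partial_0C'$, compatible with the grading by powers of $t$, where $N=\ker\partial_0$. The spaces $N$ and $Q$ have finite dimension. With respect to these decompositions, write
$$
\partial_c=\begin{pmatrix}\alpha_c&\beta_c\\ \gamma_c&\kappa_c\end{pmatrix}.
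$$
The block $\kappa_c\colon C'\to\partial_0C'$ is the sum of the isomorphism $\kappa_0$ and of an operator which increases the order in $t$. So it is invertible, and its inverse is given by a finite geometric series. Put $m_c=\alpha_c-\beta_c\kappa_c^{-1}\gamma_c\colon N\to Q$. Then
\begin{equation}\label{eq:schur}
\ker\partial_c=\{n-\kappa_c^{-1}\gamma_cn;\ n\in\ker m_c\}.
\end{equation}
When $c$ varies in an affine subspace of $\cP$ of finite dimension, all these operators are polynomial in $c$. Since $c$ is generic exactly when the matrix $m_c$ has the largest possible rank, the generic elements form a Zariski open subset of each such subspace.

Now choose one generic element for each of the given pairs, and take the affine span of these elements. In this span we have finitely many non-empty Zariski open sets, and they have a common point. This proves the first assertion.

Let $c$ be generic and let $b\in\cP$. The rank of $m_{c+\varepsilon b}$ is constant for small $\varepsilon\in\C$. By \eqref{eq:schur}, the element $(f,g)$ extends to a holomorphic family $w(\varepsilon)\in\ker\partial_{c+\varepsilon b}$ with values in a subspace of $C^0$ of finite dimension. Differentiating the identity $\partial_{c+\varepsilon b}\,w(\varepsilon)=0$ at $\varepsilon=0$, we obtain
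$$
\partial_c\,w'(0)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}g\big(x,te^{c+\varepsilon b}\big)
=b\cdot\Big(t\frac{\partial g}{\partial t}\Big)\circ\Phi_c ,
$$
which is the second assertion.
\end{proof}

\begin{claim}\label{claim:image}
Let $c$ be $(p,q)$-generic. If $\ker\partial_c^{p,q}$ contains a non-zero element of order $s$ in $t$, then $\operatorname{im}\partial_c^{p,q}$ contains every element of $C^1_{p,q}$ of order greater than $s$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:image}]
Let $(f,g)$ be such an element, with initial term $(f_s,g_s)t^s$. Then $f_s=g_s$ is a non-zero rational function, so it has finitely many zeros in $A$. The series $G=(t\,\partial g/\partial t)\circ\Phi_c$ has initial term $s\,g_st^s$, and $s\geq p\geq1$.

Let $s<j<q$ and $\varphi\in\cA$. Interpolating $\varphi$ at the zeros of $g_s$, with their multiplicities, we find a polynomial $P\in\C[x]$ and a function $\psi\in\cA$ such that $\varphi=P+s\,g_s\psi$. We have $P\in\cA_j^0$ and $\psi t^{j-s}\in\cP$. By Claim \ref{claim:generic}, the element
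$$
\partial_c^{p,q}(Pt^j,0)+\psi\,t^{j-s}G=\varphi\,t^j+\mbox{terms of higher order}
$$
belongs to $\operatorname{im}\partial_c^{p,q}$. The claim follows by descending induction on $j$.
\end{proof}

From now on, we fix an element $c\in\cP$ which is $(p,q)$-generic for all pairs with $1\leq p\leq q\leq4a$.

\begin{claim}\label{claim:formula}
For $1\leq p\leq q\leq4a$, we have
\begin{align*}
h_c(p,q)&=T(q-a)-\min_{p\leq i\leq q}T(i-a),\\
k_c(p,q)&=T(p-a)-\min_{p\leq i\leq q}T(i-a).
\end{align*}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:formula}]
We first show that, for $p\leq q<4a$,
\begin{equation}\label{eq:recursion}
h_c(p,q+1)=\max\big(0,\,h_c(p,q)+\delta_q\big).
\end{equation}
If $\delta_q\geq0$, then $Q_q=0$, and \eqref{eq:recursion} follows from \eqref{eq:snake}.

Assume that $\delta_q<0$, so that $N_q=0$. If $h_c(p,q+1)=0$, then $\ker\partial_c^{p,q}$ injects into $Q_q$. Thus $h_c(p,q)+\delta_q\leq0$, and \eqref{eq:recursion} holds. Otherwise, $\ker\partial_c^{p,q+1}$ contains a non-zero element, whose order is less than $q$ because $N_q=0$. By Claim \ref{claim:image}, the map $Q_q\to\operatorname{coker}\partial_c^{p,q+1}$ is zero. Then \eqref{eq:snake} gives $h_c(p,q+1)=h_c(p,q)+\delta_q$, and \eqref{eq:recursion} holds again.

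Since $h_c(p,p)=0$ and $\delta_q=T(q+1-a)-T(q-a)$, the first formula follows from \eqref{eq:recursion} by induction on $q$. The second one then follows from \eqref{eq:index}.
\end{proof}

Combining Claim \ref{claim:formula} with items (b) and (c) of Claim \ref{claim:arith}, we get
\begin{equation}\label{eq:vanishing}
h_c(1,a)=0\qquad\mbox{and}\qquad k_c(a+1,4a)=0 .
\end{equation}
Let $(S,0)=(S_c,0)$.

\begin{claim}\label{claim:ideal}
The ideal $\fm\cO_{M_c}$ is equal to $\cI_a$. It is invertible, and it has degree $1$ on $E$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:ideal}]
Over $D_0$, the function $u$ vanishes on $M$ only along $E$, and it does so to order $a$. Since $M$ is normal, $u$ generates $\cI_a$ in this chart. In the same way, $v$ generates $\cI_a$ in the chart over $D_1$. Hence $\cI_a$ is invertible and $\cI_a^k=\cI_{ak}$ for all $k\geq1$. The restriction $\cI_a/\cI_{a+1}$ of $\cI_a$ to $E$ has degree $\delta_a-1=1$. Its sections $u$ and $v=xu$ have no common zero.

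An element of $\fm$ is a section of $\cI_1$. By \eqref{eq:kernel} and the first equality in \eqref{eq:vanishing}, its image in $\cI_1/\cI_a$ is zero. Thus $\fm\cO_{M_c}\subset\cI_a$.

Conversely, the obstruction to lifting a section of $\cI_a/\cI_{a+1}$ to a section of $\cI_a/\cI_{4a}$ lies in $\operatorname{coker}\partial_c^{a+1,4a}$. This space is zero, by the second equality in \eqref{eq:vanishing}. For $q\geq4a$ we have $Q_q=0$ by Claim \ref{claim:arith}(d), so every section of $\cI_a/\cI_q$ lifts to $\cI_a/\cI_{q+1}$. Therefore the sections $u$ and $v$ of $\cI_a/\cI_{a+1}$ lift to $\varprojlim H^0(E,\cO_{M_c}/\cI_a^k)$.

By Subsection \ref{subsec:grauert}, there are $F_0,F_1\in\fm$ whose images in $\cI_a/\cI_{a+1}$ are $u$ and $v$. By Nakayama's lemma, $F_0$ and $F_1$ generate $\cI_a$ at every point of $E$.
\end{proof}

By Claim \ref{claim:ideal}, the ideal $\fm\cO_{\widetilde M_c}$ is the pull-back of an invertible ideal of $M_c$. So it is of the form $\cO(-Z)$ for an exceptional divisor $Z$. It has degree $0$ on each curve of the five bamboos, because these curves are contracted in $M_c$, and it has degree $1$ on the central curve. Thus the central curve is the only $\mathcal L$-curve. By Theorem \ref{thm:bnp}, $(S,0)$ is inner bi-Lipschitz homeomorphic to the real cone over its link $\Sigma$. This proves (1) and (2).

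Finally, the central curve has coefficient $a$ in $Z$. Hence the multiplicity of $(S,0)$ is $-Z^2=a\cdot1=66198$, which proves (3).
\end{proof}

\section{Singular conical manifolds exist in every dimension at least three}\label{sec:higher}

Represent the germ of Theorem \ref{thm:surface} by a normal affine surface $S$ whose only singular point is $0$. After a rescaling, we regard its link $\Sigma$ as a submanifold of the unit sphere, and we let $K$ be the real cone over $\Sigma$. For $d\geq3$, put
$$
X_d=S\times\C^{d-2},\qquad K_d=K\times\R^{2d-4},\qquad L=\{0\}\times\R^{2d-4}\subset K_d .
$$
Since $\Sigma$ is a compact connected smooth manifold, the inner and the outer distances are equivalent on $K$, and hence on $K_d$. The inner distance of a product is equivalent to the sum of the inner distances of its factors. So the proof of Theorem \ref{thm:surface} gives, at every singular point $p$ of $X_d$, a bi-Lipschitz homeomorphism of germs
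\begin{equation}\label{eq:model}
(X_d,p,d_{inn})\to(K_d,0,\|\cdot\|).
\end{equation}

\begin{theorem}\label{thm:higher}
Problem \ref{problem:main} has a positive answer in dimension $d$ if and only if $d\leq 2$. More precisely, for each $d\geq3$ there is a singular normal affine variety $X$ of dimension $d$ such that:
\begin{itemize}
 \item[(1)] $X$ is a topological manifold;
 \item[(2)] $X$ is inner conical at each of its points;
 \item[(3)] each $p\in X$ has a neighbourhood $W$ and constants $\lambda,r_0>0$ such that, for all $y\in W$ and $0<r<r_0$, some open set $U$ homeomorphic to $\R^{2d}$ satisfies $B_{inn}(y,r)\subset U\subset B_{inn}(y,\lambda r)$.
\end{itemize}
\end{theorem}

\begin{proof}
Normal curves are smooth, and the case $d=2$ is Theorem \ref{thm:mumford}.

Let $d\geq3$ and $X=X_d$. This variety is normal, and it is singular along $\{0\}\times\C^{d-2}$. The three properties are clear at its smooth points. At a singular point we use \eqref{eq:model}. The set $K_d$ is a real cone, which gives (2). It is a topological manifold by Theorem \ref{thm:double}, which gives (1).

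Property (3) is preserved by bi-Lipschitz homeomorphisms, so it is enough to prove it for the outer balls $B(y,r)$ of $K_d$. By (1), there are an open set $U_0\subset K_d$ homeomorphic to $\R^{2d}$ and $\varepsilon>0$ such that
$$
B(0,\varepsilon)\subset U_0\subset B(0,1).
$$
The compact set $\Sigma\times\{0\}$ lies in the smooth part of $K_d$. Hence there is $\eta\in(0,1)$ such that $B(y,r)$ is homeomorphic to $\R^{2d}$ for all $y\in\Sigma\times\{0\}$ and $0<r\leq\eta$.

Let $y\in K_d$ and $r>0$. Let $y_0$ be the point of $L$ nearest to $y$, and put $\rho=\|y-y_0\|$. The set $K_d$ is invariant under dilations and under translations along $L$. If $r\leq\eta\rho$, we can therefore take $U=B(y,r)$. If $r>\eta\rho$, put $R=r(1+1/\eta)$ and $U=y_0+(R/\varepsilon)U_0$. Then
$$
B(y,r)\subset B(y_0,R)\subset U\subset B(y,R/\varepsilon+r/\eta).
$$
So (3) holds in $K_d$ with $\lambda=(1+1/\eta)/\varepsilon+1/\eta$.
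\end{proof}

\section{The examples admit no Lipschitz charts}

We finish by showing that the topological charts of $X_d$ at its singular points cannot be Lipschitz, nor H\"older with exponent close to $1$. The general position argument is the one used by Siebenmann and Sullivan \cite{SS} for double suspensions.

\begin{proposition}\label{prop:holder}
Let $d\geq3$ and $\frac{d-2}{d-1}<\alpha\leq1$. No homeomorphism from an open neighbourhood of $0$ in $X_d$ onto an open subset of $\R^{2d}$ is $\alpha$-H\"older for the inner distance.
\end{proposition}

\begin{proof}
Suppose that there is one. By \eqref{eq:model}, there is an $\alpha$-H\"older homeomorphism $\varphi$ from an open neighbourhood $W$ of $0$ in $K_d$ onto an open ball $B\subset\R^{2d}$. The set $F=\varphi(L\cap W)$ is closed in $B$, and its Hausdorff dimension is at most $(2d-4)/\alpha<2d-2$.

Since $(S,0)$ is singular, $\Sigma$ is not simply connected, by Theorem \ref{thm:mumford}. The space $K_d\setminus L$ is homotopy equivalent to $\Sigma$ and is invariant under dilations. So there is a loop $\gamma$ in $W\setminus L$ which is not null-homotopic in $K_d\setminus L$.

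The loop $\varphi\circ\gamma$ is homotopic in $B\setminus F$ to a polygonal loop, and the latter bounds a piecewise linear singular disc with image $\Delta\subset B$. The set $F-\Delta=\{y-y';\ y\in F,\ y'\in\Delta\}$ has Hausdorff dimension less than $2d$. Hence there are arbitrarily small vectors $w$ such that $\Delta+w$ does not meet $F$. It follows that $\varphi\circ\gamma$ is null-homotopic in $B\setminus F$. Then $\gamma$ is null-homotopic in $W\setminus L$, which contradicts its choice.
\end{proof}

\end{document}
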